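\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sin}{S_{\mathrm{in}}}
\newcommand{\Sout}{S_{\mathrm{out}}}

\begin{document}

\begin{frontmatter}

\title{Chaos and tumbling of a self-gravitating Riemann liquid ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the real motion of a self-gravitating liquid ellipsoid is chaotic for every value of the angular momentum and of the circulation. Each negative energy level close enough to zero has positive topological entropy and contains motions, with positive pressure, whose successive numbers of pulsations can be prescribed freely in a given range. When both momenta are non-zero, we also prove a large scale instability of the full system with four degrees of freedom: near zero energy, the directions of the two momenta relative to the ellipsoid can be driven through any finite list of open sets.
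\end{abstract}

\end{frontmatter}

\section{Introduction}

Dirichlet \cite{Dir} found that a homogeneous ideal liquid, held together by its own gravity, can move as the image of a ball under a matrix $F(t)\in SL_3(\mathbb{R})$. Following Riemann \cite{Rie}, write $F=R_1\operatorname{diag}(a_1,a_2,a_3)R_2^T$, where $R_1,R_2$ are rotations. In suitable units the energy is
\begin{equation}\label{eqH}
H=\tfrac12|\dot a|^2+W-U,\qquad
U=\frac c4\int_0^\infty\frac{d\eta}{\sqrt{(a_1^2+\eta)(a_2^2+\eta)(a_3^2+\eta)}},\qquad c=\frac{\sqrt2}{\pi},
\end{equation}
where $a_1a_2a_3=1$ and
$$W=\sum_{i<j}\left(W_{ij}^-+W_{ij}^+\right),\qquad W_{ij}^\mp=\frac{(M_l\pm N_l)^2}{4(a_i\mp a_j)^2},\qquad \{i,j,l\}=\{1,2,3\}.$$
The vectors $M,N\in\mathbb{R}^3$ are the angular momentum and the circulation, written in the principal frames \cite{FL}. Their norms $\mu,\nu$ are conserved, and there are four degrees of freedom when $\mu\nu\neq0$. For all $\mu,\nu\geq0$, the motions with $M=\mu e_3$ and $N=\nu e_3$ form an invariant manifold $\cP$ with two degrees of freedom.

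Much is known about the equilibria of this system, their stability and their bifurcations \cite{Cha,FL,MPY}. Far less is known about the other motions. Borisov, Kilin and Mamaev \cite{BKM} observed chaos numerically and conjectured non-integrability in general. For $\mu=\nu=0$, the absence of an additional meromorphic first integral was proved by Ziglin \cite{Zig} without gravity, and by Combot \cite{Com} with gravity and on every energy level. These theorems concern the complex flow, and they leave open whether the liquid itself can move chaotically. The distinction matters here: for $H\geq0$ the real flow on $\cP$ has a real-analytic additional first integral (Proposition \ref{propescape}). To our knowledge, no chaotic motion of the self-gravitating ellipsoid had been proved to exist, for any value of the momenta. Our first result gives such motions for all values.

\begin{thm}\label{thmchaos}
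There are an integer $n_0$, a constant $c_0>0$ and, for each integer $n_1>n_0$, a constant $\kappa>0$ with the following property. Let $\mu,\nu\geq0$ and $h<0$ satisfy $(1+\mu^2+\nu^2)|h|\leq\kappa$.
\begin{enumerate}
\item The level $\cP\cap\{H=h\}$ contains a compact invariant set with a cross-section whose first return map is semi-conjugate to the full shift on the symbols $n_0,\dots,n_1$. The symbol counts how many times, between two returns, the ratio of the middle axis to the longest axis falls below a fixed small threshold.
\item The topological entropy of this level is at least $c_0|h|^{3/2}$. The flow on it has a hyperbolic periodic orbit with a transverse homoclinic orbit, and every real-analytic first integral is constant on the connected component of this orbit.
\end{enumerate}
Along all these motions the pressure is positive inside the liquid.
\end{thm}

For $\mu=\nu=0$, the manifold $\cP$ is the whole reduced phase space, and this is the problem of \cite{Com}. For $\nu=0$ and any $\mu$, we obtain chaotic irrotational solutions of the free boundary Euler--Poisson equations.

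The second result concerns the motions outside $\cP$. Order the axes decreasingly and call $(M,N)\in S^2_\mu\times S^2_\nu$ the \emph{spin}. It is defined up to the group $\Gamma$ generated by the half-turns about the principal axes, acting on both vectors.

\begin{thm}\label{thmtumble}
Let $\mu,\nu>0$. For almost every spin $s$ and for all non-empty open sets $O_1,\dots,O_k\subset(S^2_\mu\times S^2_\nu)/\Gamma$, there is $h_0<0$ such that each level $H=h\in(h_0,0)$ contains a motion whose spin starts at $s$ and then visits $O_1,\dots,O_k$ in this order. On each of these levels, the motions which make this tour infinitely many times have positive Liouville measure.
\end{thm}

In particular, given $\delta>0$, each negative level close enough to zero contains an open set of motions whose spin is $\delta$-dense. The proofs go as follows.
\begin{itemize}
\item As $h\to0^-$ the ellipsoid can become large and flat. After scaling, its two long axes follow a limit system which does not depend on $\mu,\nu$. The potential of this system is homogeneous of degree $-1$, with logarithmic singularities at the needle shapes.
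\item We blow up the total collapse of the flat ellipsoid, and show that an orbit which narrowly misses it becomes a long needle. This step needs one numerical inequality, proved by a short table.
\item The needle pulsates more and more times as the miss gets narrower. This stretches curves and produces a topological horseshoe, which survives in the true system.
\item Each pulsation acts on the spin by an explicit twist map. Choosing the numbers of pulsations then steers the spin.
\end{itemize}

Several ideas are borrowed. Flat Riemann discs appear in \cite{WT}. The blow-up is McGehee's \cite{McG}. Its use for symbolic dynamics follows work on the three-body problem \cite{Dev,Moe1}, and Shibayama \cite{Shi} applied it to the non-integrability of homogeneous potentials. Horseshoes built from crossing paths come from \cite{KY,PZ}, and drift by compositions of twist maps from \cite{Moe2}. The angle $\pi$ in our twist map is the counterpart of the limiting apsidal angle of the logarithmic potential \cite{CT}.

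\section{The phase manifold}

\subsection{An invariant manifold}

The equations of motion \cite{FL} can be written
\begin{equation}\label{eqmotion}
\ddot a_i=\partial_iU-\partial_iW+\frac{\lambda}{a_i},\qquad \dot M=M\times\partial_MW,\qquad \dot N=N\times\partial_NW .
\end{equation}
The pressure inside the liquid has the sign of the multiplier $\lambda$. We have $\sum\partial_iU/a_i=-c/(2a_1a_2a_3)$, so differentiating the constraint twice gives
\begin{equation}\label{eqlambda}
\lambda\sum_i\frac1{a_i^2}=\sum_i\frac{\dot a_i^2}{a_i^2}+\frac{c}{2a_1a_2a_3}+2\sum_{i<j}\frac{W_{ij}^--W_{ij}^+}{a_ia_j}.
\end{equation}

On $\cP$, the matrices $R_1,R_2$ are rotations about $e_3$. The flow preserves this form because it commutes with conjugation by $\operatorname{diag}(-1,-1,1)$. We then have
$$W=\frac{(\mu+\nu)^2}{4(a_1-a_2)^2}+\frac{(\mu-\nu)^2}{4(a_1+a_2)^2}.$$
On $\cP$ we do not order the axes, except that we take $a_1>a_2$ when $\mu+\nu>0$. The equations stay regular when $a_3$ crosses $a_1$ or $a_2$. Since $W_{12}^-\geq W_{12}^+$, formula \eqref{eqlambda} shows that $\lambda>0$ on $\cP$. The negative energy levels are compact, because $U\to0$ at infinity.

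\begin{prop}\label{propescape}
For $h\geq0$, every orbit of $\cP\cap\{H=h\}$ escapes to infinity in both time directions. The minimum of $|a|^2$ along the orbit is a non-constant real-analytic first integral on this level.
\end{prop}

\begin{proof}
By homogeneity, $I=|a|^2/2$ satisfies the virial identity $\ddot I=2h+U+3\lambda>0$. If $I$ were bounded on a half-line, $U$ would have a positive lower bound there, which is absurd. So $I$ tends to infinity in both directions and has a unique, non-degenerate minimum. The minimum is analytic in the initial condition by the implicit function theorem. Every configuration with $W<U+h$ carries a velocity with $H=h$ and $\dot I=0$, and such configurations can be arbitrarily large.
\end{proof}

\subsection{Scaling}

Let $h=-\epsilon/2<0$. Multiply lengths by $\epsilon$, time by $\epsilon^{3/2}$ and momenta by $\epsilon^{1/2}$. The equations keep their form, and now
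$$H=-\tfrac12,\qquad a_1a_2a_3=\epsilon^3 .$$
We keep the letters $M,N$ for the unscaled momenta. Thus $W$ acquires a factor $\epsilon$, and $\dot M=\epsilon^{-1/2}M\times\partial_MW$, and likewise for $N$. From now on we use these variables. The letter $C$ denotes positive constants.

Let $x\geq y\geq z$ be the ordered axes. The quantity $g_i=-a_i\partial_iU$ is obtained by inserting the factor $a_i^2/(a_i^2+\eta)$ in the integral \eqref{eqH}. So the $g_i$ are ordered like the $a_i$, and elementary bounds on the integrand give
\begin{equation}\label{eqg}
g_x+g_y+g_z=U,\qquad 0<g_z\leq g_y\leq\frac{c}{2x}\leq U,\qquad g_z\leq\frac{cz}{2xy}.
\end{equation}
We also have
\begin{equation}\label{eqUl}
U=\frac{c}{2x}\left(\ln\frac xy+O(1)\right),\qquad |\lambda|\leq9\,\frac zy\,U .
\end{equation}
The first estimate follows from $U(x,y,y)\leq U\leq U(x,y,0)$. The second follows from \eqref{eqlambda}, using $\dot z/z=-\dot x/x-\dot y/y$ and $|\dot a|^2/2+W\leq U$.

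\begin{lem}\label{lemregular}
If $\epsilon(1+\mu^2+\nu^2)$ is small enough, the energy level in $\cP$ contains no equilibrium.
\end{lem}

\begin{proof}
Consider a sequence of equilibria along which this quantity tends to $0$. We have $\lambda=g_i+a_i\partial_iW$ and $\partial_1W\leq\partial_3W=0\leq\partial_2W$, so $a_1=x$ and $a_2=z$. Summing gives $3\lambda=U-2W=1-U$. Hence $U<1$, $x>c/2$ and $z\to0$. Then $W$ and the $a_i\partial_iW$ tend to $0$, so $U\to1/2$ and each $g_i\to1/6$. By \eqref{eqg}, $x$ is bounded and $y=O(z)\to0$. This contradicts \eqref{eqUl}.
\end{proof}

\subsection{The flat ellipsoid}

The \emph{flat system} is the motion in the plane $(x,y)$ with potential $-U(x,y,0)$ and energy $-1/2$. Put $x=r\cos\theta$, $y=r\sin\theta$ and $\varphi=\pi/4-\theta$. Gauss's formula for the arithmetic-geometric mean gives
$$U(x,y,0)=\frac{w}{2r},\qquad w=\frac{1}{\sqrt2\operatorname{agm}(|\cos\theta|,|\sin\theta|)}.$$
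The function $w(\varphi)$ is even and has period $\pi/2$. For $|\varphi|<\pi/4$, in terms of the complete elliptic integrals of modulus $\tan\varphi$,
\begin{equation}\label{eqw}
w=\frac2\pi\frac{\mathcal K}{\cos\varphi}=1+\frac34\varphi^2+\frac{41}{64}\varphi^4+\frac{2573}{3840}\varphi^6+\cdots,\qquad
w_\varphi=\frac2\pi\,\frac{\mathcal E-\mathcal K\cos2\varphi}{\sin\varphi\cos2\varphi}.
\end{equation}
The Taylor coefficients of $\mathcal K$, $\tan$ and $1/\cos$ are non-negative, hence so are those of $w$. In particular $w$ is convex on this interval. Near the axis $\theta=0$,
\begin{equation}\label{eqlog}
w=c\ln\frac4{|\theta|}+O(\theta^2\ln|\theta|),\qquad \theta w_\theta=-c+O(\theta^2\ln|\theta|).
\end{equation}

In McGehee's variables $v=r^{1/2}\dot r$, $u=r^{3/2}\dot\varphi$, $dt=r^{3/2}d\tau$, the flat system is
\begin{equation}\label{eqflat}
r'=rv,\quad v'=\tfrac12(u^2-r),\quad \varphi'=u,\quad u'=\tfrac12(w_\varphi-uv),\qquad u^2+v^2+r=w .
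\end{equation}
It extends to the invariant boundary $r=0$, on which $v$ is non-decreasing. It is reversible under $(u,v,\tau)\mapsto(-u,-v,-\tau)$.

On an axis $u$ is infinite. Near it we use $(r,v,\varphi,\operatorname{sign}u)$ as coordinates and $\varphi$ as the independent variable:
$$\frac{dr}{d\varphi}=\frac{rv}{u},\qquad \frac{dv}{d\varphi}=\frac{u^2-r}{2u},\qquad\frac{d\tau}{d\varphi}=\frac1u,\qquad u=\pm\sqrt{w-r-v^2}.$$
The right-hand sides are integrable in $\varphi$ and uniformly Lipschitz in $(r,v)$ near a point of the axis. So the orbits cross the axes uniquely and define a continuous flow. The axes are cross-sections, with coordinates $(r,v)$. An orbit can be continued as long as $r+v^2$ is bounded.

We identify states related by the symmetries of the square. An orbit is then a motion in the sector $0\leq y\leq x$, reflected by the axis (a needle) and by the diagonal (a circular disc). We call these reflections \emph{hits}. In computations we still let $\varphi$ run over $\mathbb{R}$.

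\section{Dynamics of the flat ellipsoid}

\subsection{Passage near the disc}

The system \eqref{eqflat} has two equilibria $\cC_\pm$, given by $r=\varphi=u=0$, $v=\pm1$. The eigenvalues at $\cC_-$ are $(1\pm\sqrt{13})/4$ inside $r=0$, and $-1$ in the radial direction. Those at $\cC_+$ are opposite. The expanding and collapsing disc $\varphi=u=0$ is an orbit from $\cC_+$ to $\cC_-$.

Consider the compact block $|\varphi|\leq\pi/8$, with entrance and exit
$$\Sin=\{|\varphi|=\pi/8,\ \varphi u<0\},\qquad \Sout=\{|\varphi|=\pi/8,\ \varphi u>0\}.$$
Both have coordinates $(r,v)$. In the block, the derivative of $u\exp(\frac12\int v\,d\tau)$ has the sign of $\varphi$. Hence, once $\varphi u\geq0$ and $(\varphi,u)\neq0$, the angle $|\varphi|$ increases. In particular exits are transverse, and the exit map $\Psi$ from $\Sin$ to $\Sout$ is continuous on an open domain.

If an orbit stays in the block forever, then $\varphi$ is eventually monotone. All derivatives are bounded, so $u\to0$ and $u'\to0$, and thus $\varphi\to0$. The limit set lies in $\varphi=u=0$ and is chain recurrent, so it is $\cC_+$ or $\cC_-$. If $r>0$ it is $\cC_-$, because $r'=rv$.

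Thus the separatrices in $r=0$ reach the boundary of the block. Let $\zeta_\pm=(0,v_\pm)\in\Sin$ be the entrance points of the stable separatrices of $\cC_\pm$. We have $v_-<-1$. By reversibility, the one-dimensional unstable manifold of $\cC_-$ leaves the block at $\zeta_0=(0,-v_+)\in\Sout$. For small $b,\delta>0$, put
$$\cR_\pm(\delta,b)=(0,\delta]\times[v_\pm-b,v_\pm+b]\subset\Sin,$$
$$\cB(\delta,b)=(0,\delta]\times[-v_+-b,-v_++b]\subset\Sout .$$
The sides of such a box on which $v$ is constant are called \emph{lateral}. A path \emph{crosses} the box if it lies in it and joins the two lateral sides.

\begin{lem}\label{lemblock}
If $\zeta\in\Sin\cap\{r>0\}$ is outside the domain of $\Psi$, then $\Psi(\zeta')\to\zeta_0$ as $\zeta'\to\zeta$ within the domain. For $b$ small, and then $\delta$ small, every path crossing $\cR_\pm(\delta,b)$ has a half-open subpath, starting at one of its ends, whose orbits leave the block without hitting the diagonal and whose image under $\Psi$ tends to $\zeta_0$.
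\end{lem}

\begin{proof}
The orbit of $\zeta$ tends to the hyperbolic point $\cC_-$. Nearby orbits which leave do so along its unstable manifold, and this gives the first claim.

In $r=0$, the points $(0,v_\pm-b)$ and $(0,v_\pm+b)$ lie on the two sides of a stable separatrix of a saddle. So their orbits leave through opposite faces $\varphi=\pm\pi/8$. The same holds for the two lateral sides when $\delta$ is small. Start from the end of the path whose orbit leaves through the face where it entered. Leaving through a given face is an open condition, so the first orbit which fails to do this never leaves. The earlier orbits do not hit the diagonal, since after a hit they would go on to the other face.
\end{proof}

\subsection{Needle excursions}

Let $E=r+v^2$. When $E$ is large the orbit is outside the block and close to an axis. In this subsection $\theta$ is the signed angle from this axis and $u=\theta'$. By \eqref{eqlog},
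$$|\theta|\leq Ce^{-(E+u^2)/c},\qquad 1/c>2 .$$
Introduce
$$p=v-\tfrac12\theta u,\qquad G=p^2+r-\tfrac c2\ln r .$$
These functions are continuous across the axis, where $p=v$, and $E-p^2-r$ is small. From \eqref{eqflat} we get $p'=-r/2-\theta w_\theta/4+\theta uv/4$. Therefore, for large $E$,
\begin{equation}\label{eqneedle}
(\ln r)'=p+O(e^{-E}),\qquad p'=\frac{c-2r}{4}+O(e^{-E}),\qquad G'=O(e^{-E}).
\end{equation}

\begin{lem}\label{lemneedle}
There are $V,\rho>0$ with the following properties.
\begin{enumerate}
\item An orbit in $r=0$ which reaches $v\geq V$ hits the axis infinitely many times afterwards.
\item An orbit starting on the axis with $v\geq V$ and $0<r\leq\rho$ reaches the set $\{p=-V,\ r\leq c/4\}$. The first time at which it does so is continuous in the initial point.
\end{enumerate}
We call the arc in (2) an \emph{excursion}. It stays outside the block, $G$ varies by at most $1$ along it, and $p\leq-V$ at each of its points where $r\leq c/4$ and $p<0$.
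\end{lem}

\begin{proof}
Take $V$ large. On $r=0$, the inequality $v\geq V$ persists and $p'$ is bounded, so the orbit exists for all later times. We have $\theta''\leq-1$ for $\theta>0$ and $\theta''\geq1$ for $\theta<0$. So the time between hits is bounded, which gives (1).

For (2), the initial value $G_0$ of $G$ is as large as we wish if $\rho$ is small. There are three stages.

As long as $r\leq c/4$, we have $p'\geq c/10$ and $p\geq V$. So $r$ increases to $c/4$, and the variation of $G$ is at most $C\int_V^\infty e^{-p^2}dp\leq1/4$.

Next, as long as $r\geq c/4$ and $|G-G_0|\leq1$, we have $G_0-C\leq p^2+r\leq2G_0$. The strip $c/4\leq r\leq c$ is crossed in a bounded time, because $|p|$ is large in it. For $r\geq c$ we have $p'\leq-c/5$. Hence the orbit returns to $r=c/4$ after a time $O(\sqrt{G_0})$, with $p<-V$. The variation of $G$ is at most $C\sqrt{G_0}\,e^{-G_0}\leq1/4$.

Finally $r$ decreases and $p'\geq c/10$ until $p=-V$, and again $G$ varies by at most $1/4$. The arrival time is continuous because $p$ is strictly increasing there.
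\end{proof}

\subsection{The unstable orbit of total collapse}

We must exclude a connection from $\cC_-$ to $\cC_+$ inside $r=0$. Take the unstable branch of $\cC_-$ which starts towards $\varphi>0$. As long as $v<1$ we have $u\neq0$, and the branch is a graph $v=f(\varphi)$ with
\begin{equation}\label{eqf}
f_\varphi=\tfrac12\sqrt{w-f^2},\qquad f=-1+\frac{1+\sqrt{13}}{16}\varphi^2+o(\varphi^2).
\end{equation}

\begin{lem}\label{lemtable}
We have $f(\pi/2)<0<f(3\pi/4)$ and $f(\pi)<1$. In particular $0<v_+<1$.
\end{lem}

\begin{proof}
The integral $\int_0^1\mathcal K(k)\,dk$ is twice Catalan's constant, so it is less than $2$. Thus
$$\int_0^{\pi/4}w\,d\varphi=\frac2\pi\int_0^1\frac{\mathcal K(k)}{\sqrt{1+k^2}}\,dk<\frac4\pi,$$
and $\int_0^{\pi/4}\sqrt w\,d\varphi<1$ by the Cauchy--Schwarz inequality. Since $f_\varphi\leq\sqrt w/2$, the two upper bounds follow.

The lower bound holds only by a small margin, and we prove it with a subsolution. The polynomial $f_0=-1+0.2878\varphi^2+0.0339\varphi^4$ lies below $f$ for small $\varphi>0$. By \eqref{eqw}, on $(0,\pi/4)$ it satisfies
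$$f_0^2+4(f_0)_\varphi^2\leq1+0.7497\varphi^2+0.64\varphi^4+0.1\varphi^6<w .$$
Hence $f\geq f_0$ there, and $f(\pi/4-0.333)>-0.9397$.

In the rest of this proof, $\theta\in[0,\pi/4]$ is the angular distance to the nearest axis. Let $\omega(\theta)$ be the piecewise linear function with the vertices $(\theta_i,\omega_i)$ of Table \ref{tab1}. The last two columns are rounded values of \eqref{eqw} at points $t_i\in(\theta_{i-1},\theta_i)$. The line they define exceeds $\omega$ by more than $1.5\cdot10^{-4}$ at $\theta_{i-1}$ and $\theta_i$, and it differs there from the true tangent at $t_i$ by less than $10^{-4}$. As $w$ is convex, $\omega\leq w$.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|ll|llr}
$i$&$\theta_i$&$\omega_i$&$t_i$&$w$ at $t_i$&$-w_\theta$ at $t_i$\\ \hline
0&0&3.6890&&&\\
1&0.0055&2.8585&0.003&3.2391&150.041\\
2&0.018&2.3825&0.012&2.6153&37.476\\
3&0.042&2.0243&0.03&2.2038&14.932\\
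4&0.08&1.7465&0.06&1.8947&7.384\\
5&0.14&1.5115&0.11&1.6293&3.917\\
6&0.223&1.3242&0.18&1.4220&2.268\\
7&0.333&1.1795&0.28&1.2496&1.313\\
8&0.469&1.0749&0.40&1.1282&0.770\\
9&0.627&1.0134&0.55&1.0436&0.390\\
10&$\pi/4$&0.9955&0.71&1.0043&0.114
\end{tabular}
\caption{A polygon below $w$.}\label{tab1}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{r|cr|cr|cr}
&\multicolumn{2}{c|}{$\varphi=\pi/4-\theta_i$}&\multicolumn{2}{c|}{$\varphi=\pi/4+\theta_i$}&\multicolumn{2}{c}{$\varphi=3\pi/4-\theta_i$}\\
$i$&$q$&$f_1$&$q$&$f_1$&$q$&$f_1$\\ \hline
0&1.748&$-0.7956$&1.748&$-0.7956$&1.920&$0.0020$\\
1&1.489&$-0.8001$&1.494&$-0.7911$&1.690&$-0.0029$\\
2&1.314&$-0.8088$&1.330&$-0.7823$&1.543&$-0.0131$\\
3&1.160&$-0.8237$&1.198&$-0.7672$&1.422&$-0.0308$\\
4&1.016&$-0.8443$&1.091&$-0.7454$&1.320&$-0.0569$\\
5&0.866&$-0.8726$&1.000&$-0.7140$&1.225&$-0.0951$\\
6&0.710&$-0.9053$&0.932&$-0.6740$&1.141&$-0.1442$\\
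7&0.544&$-0.9397$&0.888&$-0.6239$&1.066&$-0.2049$\\
8&&&0.869&$-0.5642$&0.999&$-0.2751$\\
9&&&0.876&$-0.4952$&0.943&$-0.3518$\\
10&&&0.902&$-0.4248$&0.902&$-0.4248$
\end{tabular}
\caption{A subsolution of \eqref{eqf}. As $\varphi$ increases, the three pairs of columns are read upwards, downwards and upwards.}\label{tab2}
\end{table}

On $[\pi/4-0.333,\,3\pi/4]$, let $q(\varphi)$ be the piecewise linear function given by Table \ref{tab2}, and put
$$f_1(\varphi)=-0.9397+\frac12\int_{\pi/4-0.333}^{\varphi}q .$$
The trapezoid rule gives $f_1$ exactly at the vertices. The table lists these exact values rounded down. At every vertex one checks that $f_1^2+q^2\leq\omega_i$. Between two vertices, since $q\geq1/2$ and $|f_1|\leq1$,
$$(f_1^2+q^2)_{\varphi\varphi}=\tfrac12q^2+f_1q_\varphi+2q_\varphi^2\geq\tfrac12q^2-\tfrac18f_1^2\geq0 .$$
So $f_1^2+q^2\leq\omega\leq w$ everywhere, and $f_1$ is a subsolution of \eqref{eqf}. The right-hand side of this equation is locally Lipschitz in $f\in(-1,1)$, uniformly in $\varphi$. We conclude that $f(3\pi/4)\geq f_1(3\pi/4)\geq0.002$.
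\end{proof}

\begin{prop}\label{propunstable}
Along the orbit of $\zeta_0$, we have $v\to+\infty$. Its hits are: axis, diagonal, axis, diagonal, and then the axis infinitely many times. Along the past orbits of $\zeta_+$ and $\zeta_-$, we have $v\to-\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{lemtable} the orbit passes $\varphi=\pi/4,\pi/2,3\pi/4,\pi$. To hit a diagonal again, or to tend to $\cC_+$, it must keep $v<1$ until then. So it must reach $\varphi=3\pi/2$ or tend to it. The function $f^*(\varphi)=-f(3\pi/2-\varphi)$ would then solve the same differential equation and describe the stable separatrix of $\cC_+$ at $3\pi/2$. As $f^*(3\pi/4)<0<f(3\pi/4)$, the orbit is not this separatrix, and $f>f^*$ up to $3\pi/2$. But $f^*(3\pi/2)=1$, whereas a hit requires $f<1$. So neither event occurs.

An orbit in $r=0$ with bounded $v$ tends to an equilibrium, because $v'=u^2/2$. Hence $v\to+\infty$, and Lemma \ref{lemneedle} gives the remaining hits. The claim on $\zeta_+$ follows by reversibility. The claim on $\zeta_-$ holds because there is no equilibrium with $v<-1$.
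\end{proof}

\subsection{Stretching of paths}

\begin{lem}\label{lemtwist}
Fix a sign $\pm$, and fix $b$ and $\delta$ small enough. For each small enough $\delta_1>0$ and every large enough integer $n$, there are a compact set $L_n\subset\cB(\delta_1,b)$ and a continuous map $\Theta_n:L_n\to\cR_\pm(\delta/2,2b)$ with the following properties.
\begin{enumerate}
\item The orbit of $\zeta\in L_n$ first meets $\cR_\pm(\delta,3b)$ at $\Theta_n(\zeta)$, at a time continuous in $\zeta$, after exactly $n$ hits of the axis. For the sign $-$, its hits are: axis, diagonal, axis, diagonal, and then $n-2$ times the axis.
\item Every path in $\cB(\delta_1,b)$ which starts on $r=\delta_1$ and tends to $\zeta_0$ has a subpath in $L_n$ whose image under $\Theta_n$ crosses $\cR_\pm(\delta/2,2b)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{propunstable} and Lemma \ref{lemneedle}, the orbit of $\zeta_0$ hits the axis at a point with $v>V$. Likewise the past orbit of $\zeta_\pm$ hits it at a point $(0,-\bar v)$ with $\bar v>V$. Let $\Phi_0$ and $\Phi_1$ be the forward transition maps along these two compact arcs, defined near $\zeta_0$ and near $(0,-\bar v)$. They are local homeomorphisms preserving $r=0$. The arcs meet $\zeta_\pm$ only at the end of the second one. After shrinking the domains, the orbits defining $\Phi_0,\Phi_1$ have the same hits as these arcs, and they avoid a fixed neighbourhood of $\zeta_\pm$ in $\Sin$ except at the endpoint given by $\Phi_1$.

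Fix $b'\in(0,\bar v-V)$ so that $\{0\}\times[-\bar v-b',-\bar v+b']$ is in the domain of $\Phi_1$. The ends of this segment are mapped to opposite sides of $\zeta_\pm$. Take $b,\delta$ so small that their images satisfy $|v-v_\pm|>3b$, that $\cR_\pm(\delta,3b)$ is in the above neighbourhood, and that the closure of $\cB(\delta,b)$ is in the domain of $\Phi_0$. Then choose $\rho_1<c/4$ so that $\Phi_1$ maps
$$\mathcal N=(0,\rho_1]\times[-\bar v-b',-\bar v+b']$$
into $r\leq\delta/2$, and maps its lateral sides to opposite sides of the strip $|v-v_\pm|\leq2b$.

If $\delta_1$ is small, each $\zeta\in\cB(\delta_1,b)$ starts an excursion at $\Phi_0(\zeta)$ with a very large value of $G$. As $G$ varies by at most $1$, we can arrange that all hits during these excursions satisfy
\begin{equation}\label{eqalt}
|v|\leq\bar v+b'\quad\Longrightarrow\quad r\leq\rho_1\ \text{ or }\ r\geq1 .
\end{equation}
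The excursions coming from the compact segment $r=\delta_1$ have a bounded number of hits. Let $j$ be any larger integer, and let $(r_j,v_j)$ be the $j$-th hit of an excursion when it exists. By Lemma \ref{lemneedle}(1) and continuity, there is $\delta_2\in(0,\delta_1)$ such that this hit exists and has $v_j>0$ for all $\zeta$ on $r=\delta_2$.

Let $L_n$ be the set of $\zeta\in\cB(\delta_1,b)$ with $r\geq\delta_2$ for which $(r_j,v_j)$ exists, lies in $\mathcal N$, and is mapped by $\Phi_1$ into $|v-v_\pm|\leq2b$. This set is compact. Put $\Theta_n(\zeta)=\Phi_1(r_j,v_j)$. The total number $n$ of hits of the axis differs from $j$ by a constant, and (1) holds.

For (2), take a subpath in $\delta_2\leq r\leq\delta_1$, parametrized by $\sigma\in[0,1]$, with $r=\delta_2$ at $\sigma=0$ and $r=\delta_1$ at $\sigma=1$. The hits and the end of the excursion vary continuously. So there is a first parameter $\sigma_1$ at which the $j$-th hit is the end of the excursion, and $(r_j,v_j)$ is continuous on $[0,\sigma_1]$. At $\sigma_1$ we have $v_j=-V$, and $r_j\leq\rho_1$ by \eqref{eqalt}. Now decrease $\sigma$. As long as $-\bar v-b'\leq v_j<0$, property \eqref{eqalt} keeps $r_j\leq\rho_1$, and then Lemma \ref{lemneedle} gives $v_j\leq-V$. Since $v_j>0$ at $\sigma=0$, the value $-\bar v-b'$ must be reached first. Thus $(r_j,v_j)$ crosses $\mathcal N$ on a subinterval. Its image under $\Phi_1$ contains the required crossing.
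\end{proof}

\section{The flat limit}

We now compare the flat system with the true one. Define two maps of the spin.
\begin{itemize}
\item If $J=(M_1^2+N_1^2)^{1/2}\neq0$, the map $T$ rotates $M$ and $N$ about $e_1$ by the angles $-\pi M_1/J$ and $-\pi N_1/J$ respectively.
\item If $M_3+N_3\neq0$, the map $D$ rotates both vectors about $e_3$ by the angle $-\frac\pi2\operatorname{sign}(M_3+N_3)$.
\end{itemize}
The \emph{word} of an arc of a flat orbit is the composition obtained by applying $T$ at each hit of the axis and $D$ at each hit of the diagonal.

\begin{prop}\label{proplimit}
Consider a flat orbit with $r>0$ on a time interval $[0,t_1]$, with $0<y<x$ at both ends. Consider a sequence of true solutions with $\epsilon(1+\mu^2+\nu^2)\to0$, whose initial values of $(x,y,\dot x,\dot y)$ tend to those of the flat orbit. Assume one of the following:
\begin{enumerate}
\item[(a)] the solutions lie in $\cP$;
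\item[(b)] $\mu,\nu$ are fixed, and the initial spin is a fixed $s$ at which the word of the flat orbit is defined.
\end{enumerate}
Then $(x,y)$ converges uniformly to the flat orbit, and $(\dot x,\dot y)$ converges locally uniformly away from the hits. In case (b), the spin at time $t_1$ tends to the image of $s$ under the word.
\end{prop}

\begin{proof}
Here $o(1)$ refers to the sequence. The flat orbit has finitely many hits. Those of the diagonal are transverse, because $\varphi=u=0$ is invariant. We treat the hits one after the other.

\emph{Between hits.} Where $x$ is bounded and $y$ is bounded below, the energy bounds the velocities. Then $z,\dot z\to0$, and $\lambda\to0$ by \eqref{eqUl}. If $x-y$ is also bounded below, $W$ and its derivatives in $a$ tend to $0$. So $(x,y)$ satisfies the flat equations up to $o(1)$, and Gronwall's lemma gives the convergence. In case (b) the spin changes by $O(\sqrt\epsilon)$.

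\emph{Two inequalities near a hit.} Define a tangential coordinate $\xi$, a distance $d$ and a transverse radius $\varrho$ by
$$(\xi,d,\varrho)=\big(x,\ y,\ \sqrt{y^2+z^2}\,\big)\ \text{ at the axis},$$
$$(\xi,d,\varrho)=(x+y,\ x-y,\ x-y)\ \text{ at the diagonal}.$$
The functions $\xi$ and $q=\varrho^2/2$ remain smooth when two axes cross. We claim that
\begin{equation}\label{eqconvex}
|\ddot\xi|\leq CU,\qquad \ddot q\geq U/C
\end{equation}
far enough in the sequence, as long as $d\leq d_0$ and $(\xi,\dot\xi)$ is near its value at the flat hit. Here $d_0$ is any small number, and $C$ does not depend on it.

At the diagonal, $U$ is bounded and $\lambda=o(1)$. The only term of $W$ which may not be small is the multiple of $(x-y)^{-2}$, and it cancels in $\ddot\xi$. Using the energy, we get
\begin{equation}\label{eqdiag}
\ddot q=\dot d^2+4W+O(d)+o(1)=4U-2-\dot\xi^2+O(d)+o(1).
\end{equation}
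This is close to the value of $\dot d^2$ at the flat hit, which is positive. So \eqref{eqconvex} holds. In case (b), $M_3+N_3$ has derivative $O(\sqrt\epsilon)$ and stays away from $0$, so $x\neq y$.

At the axis, $\partial_xW=o(1)$, and \eqref{eqg}, \eqref{eqUl} give $|\ddot x|\leq CU$. As $W$ is homogeneous of degree $-2$, the energy relation gives
\begin{equation}\label{eqaxis}
\ddot q=\dot y^2+\dot z^2+2W+x\partial_xW-g_y-g_z+2\lambda=2U+2\lambda+O(1).
\end{equation}
In case (a), $\lambda>0$. In case (b), $M_1$ and $N_1$ have derivatives $O(\sqrt\epsilon)$, so $J$ stays away from $0$. Then $\epsilon J^2/(8y^2)\leq W\leq C|\ln y|$, so $y\geq\epsilon$, $z/y=O(\epsilon)$ and $\lambda=o(U)$. Since $U$ is large for small $d_0$, \eqref{eqconvex} holds in both cases.

\emph{Reflection.} We have $|\dot q|\leq C\omega_0$, where $\omega_0=d_0|\ln d_0|^{1/2}$. Integrating the second inequality of \eqref{eqconvex} from the entrance in $d\leq d_0$ gives $\int U\,dt\leq C\omega_0$. So the duration of the passage and the changes in $\xi,\dot\xi$ are $O(\omega_0)$. Hence \eqref{eqconvex} stays valid until the solution leaves through $d=d_0$. There $W$ and $\dot z$ are $o(1)$, and the energy determines $\dot d>0$.

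Any limit of the exit states is therefore a state of the flat system moving away from the wall. As $d_0\to0$, these states tend to the reflected state at the flat hit, in the coordinates $(r,v,\varphi,\operatorname{sign}u)$, and the exit times tend to the time of the hit. By the continuity of the flat flow and the first step, the convergence continues up to the next hit.

\emph{Rotation of the spin in case (b).} Let $m=\sqrt\epsilon\,J$ at the axis and $m=\sqrt\epsilon\,|M_3+N_3|$ at the diagonal. We show that, over one passage,
\begin{equation}\label{eqpi}
\int\frac{m\,dt}{\varrho^2}\longrightarrow\pi .
\end{equation}
Put the origin of time at the minimum $\varrho_*$ of $\varrho$, which tends to $0$. Let $\mathcal V^2$ be the value at this time of $2U$ at the axis, and of $4U-2-\dot\xi^2$ at the diagonal. At the minimum $\dot d=o(1)$ and $\dot z=o(1)$, so the energy gives $m=\varrho_*\mathcal V(1+o(1))$. Set $t=\varrho_*\tilde t/\mathcal V$. By \eqref{eqdiag}, \eqref{eqaxis} and \eqref{eqUl}, we have $\ddot q\leq C\mathcal V^2$. So $\varrho/\varrho_*$ is bounded for bounded $\tilde t$, and the same formulas give $\ddot q/\mathcal V^2\to1$ there. Hence $(\varrho/\varrho_*)^2\to1+\tilde t^2$ locally uniformly.

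Moreover $\ddot q\geq\mathcal V^2/C$, and so $(\varrho/\varrho_*)^2\geq1+\tilde t^2/C$. This holds on the whole passage at the diagonal, and on the part $\varrho\leq\varrho_*^{1/3}$ at the axis. On the remaining part, $m/\varrho^2\leq2\varrho_*^{1/3}\mathcal V\to0$. Dominated convergence now gives \eqref{eqpi}.

At the axis, up to terms $O(\sqrt\epsilon)$, the vectors $M$ and $N$ rotate about $e_1$ with angular velocities $-\sqrt\epsilon(M_1+o(1))/\varrho^2$ and $-\sqrt\epsilon(N_1+o(1))/\varrho^2$. At the diagonal, both rotate about $e_3$ with angular velocity $-\sqrt\epsilon(M_3+N_3)/(2\varrho^2)$, with the same error. By \eqref{eqpi}, the limits are $T$ and $D$.
\end{proof}

\section{Chaos}

\begin{prop}\label{prophorse}
There is $n_0$ such that, for each $n_1>n_0$, there are a rectangle
$$Q=[\delta',\delta]\times[v_+-b,v_++b]\subset\Sin,\qquad\delta'>0,$$
and disjoint compact sets $K_{n_0},\dots,K_{n_1}\subset Q$ with the following properties. On $K_n$, the first return map $P$ to $\cR_+(\delta,3b)$ and the return time are continuous, the orbits hit the axis exactly $n$ times before returning, and $P$ takes values in
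$$Q'=[2\delta',\delta/2]\times[v_+-2b,v_++2b].$$
Every path crossing $Q$ has, for each $n$, a subpath in $K_n$ whose image crosses $Q'$.
\end{prop}

\begin{proof}
Fix $b<v_+$ and $\delta$ as in Lemmas \ref{lemblock} and \ref{lemtwist}, for the sign $+$. Recall that $v$ is non-decreasing on $r=0$. So, for $\delta$ small, the orbits of the lateral sides of $\cR_+(\delta,b)$ leave the block with $v>0$. By reversibility, the orbits through the lateral sides of $\cB(\delta,b)$ entered it with $v<0$. Fix $\delta_1\leq\delta$ and $n_0$ such that Lemma \ref{lemtwist} applies for all $n\geq n_0$.

Take a path crossing $\cR_+(\delta,b)$, and the subpath given by Lemma \ref{lemblock}. Its image under $\Psi$ starts outside $\cB(\delta_1,b)$ and tends to $\zeta_0$. It cannot meet the lateral sides of this box, since its orbits entered the block with $v>0$. So it enters the box for the last time through $r=\delta_1$, and Lemma \ref{lemtwist}(2) applies.

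Choose $\delta'>0$ with $r\geq2\delta'$ on the compact sets $\Theta_n(L_n)$, $n_0\leq n\leq n_1$. Put $K_n=Q\cap\Psi^{-1}(L_n)$, so that $P=\Theta_n\circ\Psi$ on $K_n$. The set $K_n$ is closed, by the first claim of Lemma \ref{lemblock} and because $\zeta_0\notin L_n$. These sets are disjoint because $n$ is the number of hits of the axis before the first return.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmchaos}]
Let $\epsilon(1+\mu^2+\nu^2)$ be small. For a true solution in $\cP$, define $r,v,\varphi$ from the two longest axes. Fix an admissible ordering of $a_1,a_2,a_3$. For $(r,v)$ near $Q\cup Q'$, the energy level contains exactly one state with this ordering, with $\varphi=\pi/8$ and $\dot\varphi<0$. We thus get finitely many copies of this part of $\Sin$, transverse to the true flow. Let $\tilde Q$ and $\tilde K_n$ be the unions of the copies of $Q$ and $K_n$.

Apply Proposition \ref{proplimit}(a). By compactness and transversality, the true orbit of a point of $\tilde K_n$ meets the section exactly once near the flat return time. This defines a continuous map $\tilde P$, whose $(r,v)$ components are within $\min(\delta',b)$ of those of $P$. The orbit does not meet $\tilde Q$ earlier, since otherwise a limit flat orbit would return earlier.

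A path crossing a copy of $Q$ therefore has, for each $n$, a subpath in $\tilde K_n$ whose image under $\tilde P$ crosses a copy of $Q$. By induction, each sequence of symbols gives nested compact subpaths, and so a point with this forward itinerary. Let $\Lambda$ be the set of points with a bi-infinite $\tilde P$-orbit in $\bigcup\tilde K_n$. It is compact, and $\tilde P$ is the first return map on it. The itinerary map is continuous, and by compactness it is onto the full shift.

Choose $\vartheta>0$ so small that, along each flat arc from $K_n$ to its return, the set $y\leq2\vartheta x$ consists of one interval around each hit of the axis, with $\frac{d}{dt}(y/x)\neq0$ except at the hit. This is possible because these arcs form a compact family. By Proposition \ref{proplimit}, the set $y<\vartheta x$ has exactly $n$ components along the true arcs. This proves (1).

For (2), we may take $\kappa$ no larger than its value for $n_1=n_0+1$. For that choice the return times are bounded by an absolute constant $t_2$, so the scaled flow has entropy at least $(\ln2)/t_2$. Going back to the original time multiplies the entropy by $(2|h|)^{3/2}$. By Lemma \ref{lemregular}, the level is a closed three-manifold without equilibria. A smooth flow of positive topological entropy on such a manifold has a hyperbolic periodic orbit with a transverse homoclinic orbit. This is Katok's theorem \cite{Kat}; see \cite{LY,LS} for flows. An analytic first integral is constant on the stable manifold of this orbit, which accumulates on itself. It is therefore constant on the connected component \cite{Mos}. Finally, we saw that $\lambda>0$ on $\cP$.
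\end{proof}

\section{Tumbling}

The maps $T$ and $D$ preserve the volume of $S^2_\mu\times S^2_\nu$. Let $\mathcal G$ be the set of spins at which every composition of $T$ and $D$ is defined and gives a spin with the following two properties: neither $M$ nor $N$ is parallel to $e_1$, and $1,M_1/J,N_1/J$ are rationally independent. This set has full measure and is forward invariant. The map $T$ is a translation on each torus $\{M_1,N_1\text{ constant}\}$, and the forward $T$-orbit of a point of $\mathcal G$ is dense in its torus.

Let $T_2$ be defined like $T$, with the index $2$ in place of $1$. The maps $T$ and $T_2$ commute with $\Gamma$, and
$$DTD=T_2\quad\text{modulo }\Gamma .$$
For an open set $O$, let $[O]$ be the union of the tori which meet $O$, including the degenerate ones. It is open.

\begin{lem}\label{lemcontrol}
Let $O$ be a non-empty open set. Put $Z_3=[O]$, $Z_2=[T_2^{-1}Z_3]$ and $Z_1=[T_2^{-1}Z_2]$. Then $\mathcal G\subset Z_1$.
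\end{lem}

\begin{proof}
Label the tori by $\psi\in\mathbb{R}^2$, with $M_1=\mu\cos\psi_1$ and $N_1=\nu\cos\psi_2$. Call $\psi$ regular if $\sin\psi_1\sin\psi_2\neq0$. A regular torus contains the spin
$$M=\mu(\cos\psi_1,0,\sin\psi_1),\qquad N=\nu(\cos\psi_2,0,\sin\psi_2).$$
For every angle $\chi$, it also contains nearby spins with $(M_2,N_2)=t(\cos\chi,\sin\chi)$ and $t>0$ small. As $t\to0$, their images under $T_2$ tend to a point of the torus $\psi+\pi(\cos\chi,\sin\chi)$. So, if $Z$ is an open union of tori, $[T_2^{-1}Z]$ contains every regular torus whose label is at distance $\pi$ from a label of $Z$.

Two labels in $[0,\pi]^2$ are at distance less than $2\pi$, so some point of $\mathbb{R}^2$ is at distance $\pi$ from both. Apply this to a regular label $\psi$ and a label of $Z_3$. Since $Z_3$ is open, we can move the intermediate point slightly along the circle about $\psi$ to make it regular. It is then a label of $Z_2$, and $\psi$ is a label of $Z_1$.
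\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtumble}]
We use Lemmas \ref{lemblock} and \ref{lemtwist} with the sign $-$. Start with a path crossing $\cR_-(\delta,b)$. It has a subpath whose orbits leave the block without hitting the diagonal, and whose exit points tend to $\zeta_0$. Lemma \ref{lemtwist} applies to a tail of the exit path, for $\delta_1$ small enough. So, for every large enough $n$, there is a subpath whose orbits have the word $T^{n-2}DTDT$ and whose endpoints cross $\cR_-(\delta,b)$ again.

We can repeat this any finite number of times. After an initial $T$, the resulting word consists of blocks $DTD$, each followed by a power of $T$. Each exponent can be any sufficiently large integer, once the previous ones are chosen.

Let $s\in\mathcal G$, and apply Lemma \ref{lemcontrol} to the preimage $O$ of $O_1$ in $S^2_\mu\times S^2_\nu$. The sets $Z_i$ are $\Gamma$-invariant. After the first block, the spin is in $\mathcal G\subset Z_1$. By density in its torus, we can choose the first exponent so that the spin lies in $T_2^{-1}Z_2$ just before the second block. We choose the second exponent so that it lies in $T_2^{-1}Z_3$ just before the third block. We choose the third so that it lies in $O$ at the return to $\Sin$. The spin is still in $\mathcal G$, and we continue in the same way with $O_2,\dots,O_k$.

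Any point of the last subpath gives one flat arc, with $r>0$, whose word takes $s$ through $O_1,\dots,O_k$. For small $\epsilon$, take the true solution with spin $s$ and the same initial $x,y$, with the velocity adjusted by $o(1)$ to have the right energy. By Proposition \ref{proplimit}(b), applied up to each of the $k$ visits, it makes the required tour for all small enough $\epsilon$.

Making the tour is an open condition on the initial state. The energy level has finite Liouville measure, because the axes and the velocities are bounded on it. The last claim follows from Poincar\'e's recurrence theorem.
\end{proof}

\section{Conclusion}

Zero energy separates two kinds of real behaviour on $\cP$, whatever the angular momentum and the circulation. At and above it, every motion escapes and the flow is analytically integrable. Just below it, every level is chaotic. Outside $\cP$, when both momenta are non-zero, the same pulsations move the spin through its whole range.

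Some questions remain open. Our method does not reach energies close to the minimum. The hyperbolicity in Theorem \ref{thmchaos} is proved only inside $\cP$. In Theorem \ref{thmtumble}, the energy threshold depends on the initial spin and on the tour, and, as in \cite{Rie,FL}, we impose no sign on the pressure. A $C^1$ version of Proposition \ref{proplimit} would be the natural first step towards prescribing infinite tours on a single energy level.

\end{document}
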